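\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dom}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Qp}{\textup{(Q$^+$)}}
\newcommand{\Pp}{\textup{(P$^+$)}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
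\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The sharp short memory rate]{The sharp rate in the short memory limit for a stochastic Coleman--Gurtin model of heat conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stochastic Coleman--Gurtin equation with a polynomial-type potential and additive noise as the memory kernel concentrates on a time scale $\eps$. In every dimension and for potentials of every degree, solutions with a regular past stay within $O(\eps)$ of the reaction-diffusion equation driven by the same noise, in mean and uniformly for all times. It suffices that the noise acts in one positive direction. The Wasserstein distance between the statistically steady states is of exact order $\eps$. For small $\eps$, the same condition on the noise gives exponential mixing at a rate independent of $\eps$.
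\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\dom\subset\R^d$, $d\ge1$, be a smooth, bounded, connected domain. This paper concerns the equation
\begin{equation}\label{eq:CG}
\dd u^\eps=\Big[\kappa\Delta u^\eps+(1-\kappa)\int_0^\infty K_\eps(s)\Delta u^\eps(t-s)\,\dd s+\f(u^\eps)\Big]\dd t+Q\,\dd w,\qquad u^\eps|_{\partial\dom}=0,
\end{equation}
which describes randomly forced heat flow in a material with memory. Here $\kappa\in(0,1)$, $\f$ is a dissipative potential of degree $p$, and $w$ is a cylindrical Wiener process. The kernel is $K_\eps(s)=\eps^{-1}K(s/\eps)$, where $K$ has unit mass and decays exponentially. As $\eps\to0$ one formally recovers
\begin{equation}\label{eq:RD}
\dd u^0=[\Delta u^0+\f(u^0)]\,\dd t+Q\,\dd w,\qquad u^0|_{\partial\dom}=0.
\end{equation}

Glatt-Holtz, Martinez and Nguyen \cite{GMN1} justified this limit quantitatively. They proved $\E\|u^\eps(t)-u^0(t)\|_{L^2}^2\le C\eps^{1/3}$ on bounded time intervals. When sufficiently many modes are forced, they also obtained the rate $\eps^{1/12}$ for the invariant measures and a smaller rate for the laws of the solutions, uniformly in time. Their results require $p\le5$ if $d=3$, and exclude superlinear potentials if $d\ge4$. Our goal is to determine the true rate without these restrictions.

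\subsection{Overview of the main results}
For this overview, let $\f$ be a polynomial of odd degree $p\ge3$ with negative leading coefficient and $\f(0)=0$. We keep the assumptions of \cite{GMN1} on the kernel and on the regularity of the noise. We replace their non-degeneracy condition by the weaker requirement that the range of $Q$ contain a function lying above the positive first Dirichlet eigenfunction. One Brownian motion is therefore enough.

\begin{theorem}\label{thm:i1}
For small $\eps$, equation \eqref{eq:CG}, lifted to its history space, has exactly one invariant probability measure $\nu^\eps$. Any two solutions driven by the same noise approach each other in mean, at an exponential rate independent of $\eps$.
\end{theorem}

The main result is the following. We write $\pi\nu^\eps$ for the $u$-marginal of $\nu^\eps$, $\nu^0$ for the invariant measure of \eqref{eq:RD}, and $\W_1$ for the Wasserstein distance over $L^2(\dom)$.

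\begin{theorem}\label{thm:i2}
Let $d$ and $p$ be arbitrary.
\begin{enumerate}
\item If the past is regular, then $\E\|u^\eps(t)-u^0(t)\|_{L^2}^2\le C_T\,\eps^2$ for $t\le T$.
\item For the same data, $\sup_{t\ge0}\E\|u^\eps(t)-u^0(t)\|_{L^2}\le C\eps$.
\item For all small $\eps$, $\;c\,\eps\le\W_1(\pi\nu^\eps,\nu^0)\le C\eps$ with $c>0$.
\end{enumerate}
\end{theorem}

Precise statements are in Section~\ref{sec:results}. The lower bound in part (3) holds for every admissible $K$, $\f$ and $Q$. Beyond polynomials, the order $\eps$ is proved under a hypothesis \Pp{} not made in \cite{GMN1}, namely that $\f'$ grows at most algebraically. Without it we obtain the order $\eps^{1/2}$. The table compares the powers of $\eps$. The distance $\W_{N,\beta}$ of \cite{GMN1} behaves like the square root of a norm, and a star marks results for regular pasts.

\begin{center}
\begin{tabular}{lccc}
\toprule
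Quantity & \cite{GMN1} & without \Pp & with \Pp\\
\midrule
$\E\|u^\eps(t)-u^0(t)\|^2$, $t\le T$ & $1/3$ & $1$ & $2^*$\\
$\W_{N,\beta}$ between invariant measures & $1/12$ & $1/4$ & $1/2$\\
$\W_{N,\beta}$ between laws, all $t\ge0$ & $<1/12$ & $1/4$ & $1/2^*$\\
$\W_1$ between invariant measures & & $1/2$ & $1$\\
$\E\|u^\eps(t)-u^0(t)\|$, all $t\ge0$ & & $1/2$ & $1^*$\\
\bottomrule
\end{tabular}
\end{center}

We also show that the exponent $1/2$ for $\W_{N,\beta}$ is optimal, and that the less regular data of \cite{GMN1} can produce a transient error of size $\eps^{1/2}$. We leave open whether \Pp{} is needed for the order $\eps$. The time-uniform bound is proved in $L^q(\Omega)$ for some $q>1$, and we make no claim about $q=2$.

\subsection{Previous related literature and methodology of proofs}
The history formulation is due to Dafermos \cite{Daf}. The deterministic short memory limit was studied by Conti, Pata and Squassina \cite{CPS}. For the stochastic equation, well-posedness and the existence of invariant measures are established in \cite{GMN2}, and the closest work to ours is \cite{GMN1}. More recently, \cite{LXLC} proved upper semicontinuity of pullback measure attractors in the short memory limit of a fractional variant. Our argument has three ingredients.

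First, we subtract the exact difference of the stochastic convolutions of \eqref{eq:CG} and \eqref{eq:RD}. This difference is $O(\eps)$ under the condition $\Tr(Q(-\Delta)Q)<\infty$ of \cite{GMN1}, and what remains is regular enough in time for a first order energy estimate. Stochastic convolutions for Volterra equations were studied in \cite{CDP}.

Second, we compare $u^\eps$ with a memoryless equation that is nudged towards it on finitely many modes. Such feedback is familiar from generalized couplings \cite{BKS,GMN1}, and it is used to transfer regularity in \cite{GMN2}. Here it makes $u^\eps$ close to a regular solution of \eqref{eq:RD} with a forcing of size $\eps$. We need no higher regularity of $u^\eps$ itself, which removes the restrictions on $d$ and $p$. We make no change of measure in this step, so the nudged modes need not be forced.

Third, the comparison principle shows that \eqref{eq:RD} contracts in mean, linearly in the distance between the initial data. The use of order preservation goes back to \cite{DF} and was developed for SPDEs in \cite{FGS,BS}. In particular, Butkovsky and Scheutzow \cite{BS} proved exponential ergodicity and synchronization on the torus with a single Brownian motion. We need a Lipschitz form of their conclusion, so that errors can be summed in time without loss. Theorem~\ref{thm:i1} follows by transferring this contraction to \eqref{eq:CG} and arguing as in the weak Harris theorem \cite{HMS}.

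\subsection{Organization of the paper}
Sections~\ref{sec:setting} and~\ref{sec:results} contain the setting and the precise results. Section~\ref{sec:moments} gives a priori bounds. Section~\ref{sec:erg} treats ergodicity, and Section~\ref{sec:limit} treats the short memory limit and its optimality. They rely on two propositions, about the memoryless system and the nudged system, which are proved in Sections~\ref{sec:memoryless} and~\ref{sec:aux}.

\section{Functional Setting}\label{sec:setting}

Let $H=L^2(\dom)$, with norm $\|\cdot\|$ and inner product $\la\cdot,\cdot\ra$. Let $A=-\Delta$ with Dirichlet conditions, with eigenvalues $0<\alpha_1<\alpha_2\le\cdots$ and orthonormal eigenfunctions $e_k$, where $e_1>0$. Put $H^s=D(A^{s/2})$, write $x_k=\la x,e_k\ra$ for $k\ge1$, and let $P_n$ project onto the span of $e_1,\dots,e_n$. For an $H$-valued random variable, $\|X\|_q=(\E\|X\|^q)^{1/q}$. The corresponding Wasserstein distance is $\W_q$.

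Throughout, $0<\eps\le1$. Set
\[
\mu=-K',\qquad \mu_\eps(s)=\eps^{-2}\mu(s/\eps),\qquad G(s)=\int_s^\infty K,\qquad G_\eps(s)=G(s/\eps).
\]
The history spaces are $M^j=L^2(\R^+,\mu_\eps\dd s;H^{j+1})$, $j=0,1$. The phase space is $\Hc=H\times M^0$, with
\[
\|(u,\eta)\|_\Hc^2=\|u\|^2+(1-\kappa)\|\eta\|_{M^0}^2.
\]
The \emph{history} of a path $u$, started from $\eta_0$, is
\[
\eta(t,s)=\int_0^{s\wedge t}u(t-s')\,\dd s'+\mathbf 1_{\{s>t\}}\eta_0(s-t).
\]
For data $U_0=(u_0,\eta_0)\in\Hc$, the memory integral in \eqref{eq:CG} is understood as $-\int_0^\infty\mu_\eps(s)A\eta(t,s)\,\dd s$. Let $*$ denote convolution over $[0,t]$, and define
\[
\Rc u=u-K_\eps*u=\frac{\dd}{\dd t}(G_\eps*u),\qquad \Kc u=u-(1-\kappa)\Rc u,\qquad h(t)=(1-\kappa)\int_0^\infty\mu_\eps(t+s)\eta_0(s)\,\dd s.
\]
By Fubini's theorem, \eqref{eq:CG} reads
\begin{equation}\label{eq:main}
\dd u+A(\Kc u+h)\,\dd t=\f(u)\,\dd t+Q\,\dd w,\qquad u(0)=u_0.
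\end{equation}
We write $U=(u,\eta)$, or $U^\eps=(u^\eps,\eta^\eps)$, for the solution and its history. The solution of \eqref{eq:RD} started from $x$ is $S_tx$. We put $u^0(t)=S_tu_0$, and $U^{0,\eps}$ denotes $u^0$ together with its history started from $\eta_0$.

\section{Assumptions and Statements of Main Results}\label{sec:results}

\subsection{Well-posedness}
The following assumptions, all taken from \cite{GMN1}, are in force throughout.

\smallskip\noindent\textbf{(M)} $K(s)=\int_s^\infty\mu$, where $\mu\in C^1([0,\infty))$ is positive, $\mu'+\delta\mu\le0$ for some $\delta>0$, and $\int_0^\infty s\mu(s)\,\dd s=1$.

\smallskip\noindent\textbf{(Q)} $Q$ is bounded, symmetric and non-negative on $H$, with
\[
\Tr(QAQ)=\sum_k\|Qe_k\|_{H^1}^2=\sum_k\alpha_k\|Qe_k\|^2<\infty,\qquad \sup_{\xi\in\dom}\sum_k|Qe_k(\xi)|^2<\infty.
\]

\noindent\textbf{(P)} $\f\in C^1(\R)$, $\f(0)=0$, and for some $p>1$, $a\ge1$ and $a_1,a_2,a_3>0$,
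\[
|\f(x)|\le a_1(1+|x|^p),\qquad x\f(x)\le-a_2|x|^{p+1}+a_3,\qquad \f'(x)\le a.
\]

By \cite{GMN2}, for each $U_0\in\Hc$ there is a unique weak solution. It defines a Markov process on $\Hc$ with at least one invariant probability measure. The Galerkin construction gives paths in $L^2(0,T;H^1)\cap L^{p+1}((0,T)\times\dom)$, and in this class the usual energy identities hold. The same is true for \eqref{eq:RD}.

Two further conditions are invoked only where stated.

\smallskip\noindent\textbf{(Q$^+$)} There is $\phi_*\in H$ with $Q\phi_*\ge e_1$ almost everywhere.

\smallskip\noindent\textbf{(P$^+$)} There are $r,a_4>0$ with $|\f'(x)|\le a_4(1+|x|^r)$ for all $x$.

\begin{remark}
The non-degeneracy condition of \cite{GMN1} is $\|Qx\|\ge a_Q\|P_{\bar n}x\|$, with $\bar n\geq1$ so large that $\kappa\alpha_{\bar n}>\sup\f'$. It gives $|x_1|\le a_Q^{-1}\|Qx\|$, so $x_1=\la Qx,\phi_*\ra$ for some $\phi_*$ by the Riesz theorem. Hence $Q\phi_*=e_1$ and \Qp{} holds. Condition \Qp{} also allows $Q=e_1\otimes e_1$, whatever the size of $\sup\f'$. Without noise, \eqref{eq:RD} can have several equilibria, so the number of forced directions cannot be reduced further.
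\end{remark}

Constants $c,C>0$ may depend on $\dom,\kappa,\mu,\f,Q$ and on the exponents in the statement, but not on $\eps$, $t$ or the data. The symbol $C_R$ stands for $C(1+R)^m$, with $m$ a constant of the same kind.

\subsection{Uniform geometric ergodicity}

\begin{theorem}\label{thm:erg}
Assume \Qp, and \Pp{} with $r<p+1$. There is $\eps_0>0$ such that for $\eps\le\eps_0$, $U_0,\tilde U_0\in\Hc$ and $t\ge0$,
\[
\E\|U(t;U_0)-U(t;\tilde U_0)\|_\Hc\le C(1+\|U_0\|_\Hc+\|\tilde U_0\|_\Hc)e^{-ct}.
\]
In particular, the invariant probability measure is unique.
\end{theorem}

\subsection{The short memory limit $\eps\to0$}
We consider three classes of deterministic data:
\begin{align*}
&\text{(D0)}\quad \|U_0\|_\Hc\le R,\\
&\text{(D1)}\quad \|u_0\|_{H^1}+\|u_0\|_{L^{p+1}}+\|\eta_0\|_{M^1}\le R,\\
&\text{(D2)}\quad \|u_0\|_{H^2}+\|u_0\|_{L^\infty}+\eps^{-1/2}\|\eta_0\|_{M^1}\le R.
\end{align*}
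In the range of $d$ and $p$ treated in \cite{GMN1} we have $H^1\subset L^{p+1}$, and (D1) is the class used there. If $\eta_0(s)=\int_0^su(-s')\,\dd s'$ for a past bounded in $H^2$, then $\|\eta_0\|^2_{M^1}\le C\int s^2\mu_\eps=C\eps$. So (D2) contains every fixed past that is bounded in $H^2$ and ends at some $u_0\in H^2\cap L^\infty$. This is what we meant above by a regular past. Since $C_R$ is polynomial in $R$, conditioning extends the next two theorems to $\mathcal F_0$-measurable data with enough moments.

\begin{theorem}\label{thm:finite}
For all $t\ge0$,
\[
\E\|U^\eps(t)-U^{0,\eps}(t)\|_\Hc^2\le C_Re^{2at}\times\begin{cases}\eps&\text{under \textup{(D1)}},\\ \eps^2&\text{under \textup{(D2)} and \Pp}.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:global}
Assume \Qp{} and \Pp. There is $q\in(1,2]$ such that for all $t\ge0$,
\[
\|u^\eps(t)-u^0(t)\|_q\le C_R\times\begin{cases}\eps+e^{-ct}&\text{under \textup{(D0)}},\\ \eps+\eps^{1/2}e^{-ct}&\text{under \textup{(D1)}},\\ \eps&\text{under \textup{(D2)}}.\end{cases}
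\]
Without \Pp, the bound is $C_R(\eps^{1/2}+e^{-ct})$ under \textup{(D0)} and $C_R\eps^{1/2}$ under \textup{(D1)}.
\end{theorem}

\begin{theorem}\label{thm:inv}
Assume \Qp{} and \Pp. Then \eqref{eq:RD} has a unique invariant probability measure $\nu^0$. With $q$ as above, every invariant probability measure $\nu^\eps$ of \eqref{eq:main} satisfies
\[
c\,\eps\le\W_1(\pi\nu^\eps,\nu^0)\le\W_q(\pi\nu^\eps,\nu^0)\le C\eps.
\]
The upper bound holds for all $\eps\le1$ and the lower bound for all small $\eps$. Without \Pp, the upper bound holds with $C\eps^{1/2}$.
\end{theorem}

In the setting of Theorem~\ref{thm:erg}, the lower bound gives $\liminf_{t\to\infty}\E\|u^\eps(t)-u^0(t)\|\ge c\eps$ for all data and all small $\eps$. Thus the order $\eps$ in Theorem~\ref{thm:global} is optimal as well.

The distance $\W_{N,\beta}$ of \cite{GMN1} is the infimum over couplings of $\E\,d_{N,\beta}$, where
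\[
d_{N,\beta}(x,x')^2=(N\|x-x'\|\wedge1)\big(1+e^{\beta\|x\|^2/2}+e^{\beta\|x'\|^2/2}\big).
\]

\begin{corollary}\label{cor:obs}
Let $N>0$ and let $\beta>0$ be small. Up to constants depending on $N,\beta,R$, the upper bounds in Theorems~\ref{thm:global} and~\ref{thm:inv} also bound
\begin{enumerate}
\item the square of the $\W_{N,\beta}$-distance between the two laws;
\item the difference of the two expectations of any $F$ with $|F(x)-F(x')|\le\|x-x'\|(e^{\beta\|x\|^2}+e^{\beta\|x'\|^2})$.
\end{enumerate}
\end{corollary}

Neither of the two square roots that appear above can be removed.

\begin{proposition}\label{prop:sharp}
\textup{(1)} The data $u_0=0$, $\eta_0\equiv\eps^{1/2}e_1$ satisfy \textup{(D1)} with $R$ independent of $\eps$. For small $\eps$ they give $|\E\la u^\eps(t)-u^0(t),e_1\ra|\ge c\eps^{1/2}$ at $t=\eps$.

\textup{(2)} Let $\dom=(0,\pi)$ and assume \Pp. There is a diagonal, injective $Q$ satisfying \textup{(Q)} such that $\W_{N,\beta}(\pi\nu^\eps,\nu^0)\ge c_{N,\beta}(\eps/|\log\eps|)^{1/2}$ along a sequence $\eps\to0$.
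\end{proposition}

\section{A priori moment estimates}\label{sec:moments}

By (M), $\mu(t+s)\le e^{-\delta t}\mu(s)$, $K(s)\le K(0)e^{-\delta s}$ and $G(s)\le e^{-\delta s}$. Since $\int\mu_\eps=K(0)/\eps$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:h}
\|h(t)\|_{H^{j+1}}\le C\eps^{-1/2}e^{-\delta t/\eps}\|\eta_0\|_{M^j},\qquad j=0,1.
\end{equation}
The history $\zeta$ of a path $v\in L^2_{\rm loc}(\R^+;H^1)$ solves $\partial_t\zeta+\partial_s\zeta=v$, and so obeys the standard inequality
\begin{equation}\label{eq:Daf}
\frac12\frac{\dd}{\dd t}\|\zeta\|_{M^0}^2+\frac{\delta}{2\eps}\|\zeta\|_{M^0}^2\le\la\zeta,v\ra_{M^0}.
\end{equation}
If $\zeta$ starts from zero, the right-hand side equals $\la K_\eps*v,v\ra_{H^1}$. Therefore
\begin{equation}\label{eq:pos}
\int_0^te^{\gamma's}\la K_\eps*v,v\ra_{H^1}\,\dd s\ge0\qquad\text{for }0\le\gamma'\le\delta.
\end{equation}

\begin{lemma}\label{lem:mom}
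For $m\ge2$, small $\beta>0$ and $0<\Lambda\le\delta/\eps$,
\begin{gather*}
\E\|U(t)\|_\Hc^m\le C(1+\|U_0\|_\Hc^m),\qquad \E e^{\beta\|U(t)\|_\Hc^2}\le e^{-ct}e^{\beta\|U_0\|_\Hc^2}+C,\\
\E\|U(t)\|_\Hc^2\le e^{-\Lambda t}\|U_0\|_\Hc^2+C(\Lambda).
\end{gather*}
Every invariant probability measure satisfies $\int(e^{\beta\|U\|_\Hc^2}+\|u\|_{L^{p+1}}^{p+1})\,\dd\nu^\eps\le C$. The same bounds hold for \eqref{eq:RD}.
\end{lemma}

\begin{proof}
It\^o's formula, \eqref{eq:Daf} and (P) give
\[
\dd\|U\|_\Hc^2+\Big(2\kappa\|u\|_{H^1}^2+(1-\kappa)\frac\delta\eps\|\eta\|_{M^0}^2+2a_2\|u\|_{L^{p+1}}^{p+1}\Big)\dd t\le C\,\dd t+2\la u,Q\,\dd w\ra.
\]
The first two bounds follow by applying It\^o's formula to $(1+\|U\|_\Hc^2)^{m/2}$ and $e^{\beta\|U\|_\Hc^2}$, as in \cite[Lemma 4.1]{GMN1}. The third uses $2a_2\|u\|_{L^{p+1}}^{p+1}\ge\Lambda\|u\|^2-C(\Lambda)$. The exponential bound passes to invariant measures by truncation and $t\to\infty$. The $L^{p+1}$ bound then follows by taking expectations above in the stationary state.
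\end{proof}

Let $s_\eps(\cdot,\alpha)$ solve the scalar equation $s'+\alpha\Kc s=0$ with $s(0)=1$. The stochastic convolutions are
\[
Z^\eps(t)=\int_0^ts_\eps(t-s,A)Q\,\dd w(s),\qquad Z(t)=\int_0^te^{-(t-s)A}Q\,\dd w(s).
\]
We use the following classical fact. For each $\phi<\pi$,
\begin{equation}\label{eq:res}
\|(z+A)^{-1}\|_{L^\infty\to L^\infty}\le C_\phi(1+|z|)^{-1}\qquad\text{for }|\arg z|\le\phi.
\end{equation}
It follows by duality, because the Dirichlet heat semigroup is holomorphic of angle $\pi/2$ on $L^1$ \cite{Ouh} and its generator has the same spectrum on $L^1$ as on $L^2$ \cite{Are}.

\begin{lemma}\label{lem:Z}
For $m\ge2$ and $j=0,1$,
\[
\E\big[\|Z^\eps(t)\|_{L^m}^m+\|Z(t)\|_{L^m}^m+\|Z(t)\|_{H^2}^m\big]\le C,\qquad \E\|Z^\eps(t)-Z(t)\|_{H^j}^m\le C\eps^{(2-j)m/2}.
\]
\end{lemma}

\begin{proof}
The variables are Gaussian, so it suffices to bound variances. First, $\E\|Z(t)\|_{H^2}^2\le\frac12\Tr(QAQ)$.

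By \eqref{eq:pos}, $s_\eps(\cdot,\alpha)\in L^2(\R^+)$. Its Fourier transform is $(i\omega+\alpha\Gamma(\eps\omega))^{-1}$, where $\Gamma(\omega)=\kappa+(1-\kappa)\hat K(i\omega)$ and the hat denotes the Laplace transform. Since $\mu$ decreases, $\operatorname{Re}\hat K(i\omega)=\omega^{-1}\int_0^\infty\mu(s)\sin(\omega s)\,\dd s\ge0$. Also $1-\hat K(z)=z\hat G(z)$. Hence
\[
\operatorname{Re}\Gamma\ge\kappa,\qquad|\Gamma|\le1,\qquad|1-\Gamma(\omega)|\le C\min\{1,|\omega|\},\qquad|i\omega+\alpha\Gamma|\ge\tfrac\kappa3(|\omega|+\alpha).
\]
Plancherel's theorem gives
\[
\int_0^\infty|s_\eps(s,\alpha)-e^{-\alpha s}|^2\,\dd s\le C\int_\R\frac{\alpha^2\min\{1,\eps^2\omega^2\}}{(|\omega|+\alpha)^4}\,\dd\omega\le C\min\{\eps^2\alpha,\eps\}.
\]
Take $\alpha=\alpha_k$, multiply by $\alpha_k^j\|Qe_k\|^2$ and sum over $k$. This yields $\E\|Z^\eps(t)-Z(t)\|_{H^j}^2\le C\eps^{2-j}\Tr(QAQ)$.

Let $B_\omega=(i\omega+\Gamma(\eps\omega)A)^{-1}$. Since $|\arg(i\omega/\Gamma)|\le\pi/2+\arccos\kappa$, \eqref{eq:res} gives $\|B_\omega\|_{L^\infty\to L^\infty}\le C(1+|\omega|)^{-1}$. By (Q), the functions $\sum c_kQe_k$ with $\sum|c_k|^2\le1$ are uniformly bounded. Taking the supremum over a countable dense set of such sequences, we get $\sum_k|B_\omega Qe_k(\xi)|^2\le C(1+|\omega|)^{-2}$ for almost every $\xi$. By Plancherel's theorem again,
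\[
\E|Z^\eps(t,\xi)|^2\le\frac1{2\pi}\int_\R\sum_k|B_\omega Qe_k(\xi)|^2\,\dd\omega\le C.
\]
This gives the $L^m$ bound for $Z^\eps$. For $Z$, take $\Gamma\equiv1$.
\end{proof}

The last estimate concerns a memoryless equation with feedback. Fix $\lambda\ge0$ and $n\ge1$. Let $\Xi$ be an adapted process with $\sup_t\E\|\Xi(t)\|^m\le C_R$ for every $m$, and consider
\begin{equation}\label{eq:y}
\dd y=[-Ay+\f(y)+f]\,\dd t+Q\,\dd w,\qquad f=\lambda P_n(\Xi-y),\qquad y(0)=y_0\in H.
\end{equation}
This monotone equation is well posed in the same class as \eqref{eq:RD}. Write $g=\f(y)+f$.

\begin{lemma}\label{lem:y}
\textup{(1)} If $\|y_0\|_{L^{p+1}}\le R$, then $\int_t^{t+1}\E\|g\|^2\,\dd s\le C_R$ for all $t\ge0$.

\textup{(2)} For $m\ge2$, $t\ge1$ and all $y_0\in H$, we have $\E\|y(t)\|_{L^m}^m\le C_R$. Under \Pp, also $\E\|g(t)\|_{H^1}^2\le C_R$. If $\|y_0\|_{H^2}+\|y_0\|_{L^\infty}\le R$, these bounds hold for all $t\ge0$.
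\end{lemma}

In particular, taking $\lambda=0$ and $\Xi=0$,
\begin{equation}\label{eq:down}
\sup_{x\in H}\,\sup_{t\ge1}\E\|S_tx\|_{L^m}^m\le C.
\end{equation}

\begin{proof}
The process $\tilde y=y-Z$ solves $\tilde y'+A\tilde y=g$. Distinguishing whether $|v|\ge2|z|+1$ or not, (P) gives
\begin{equation}\label{eq:sign}
\f(v+z)\operatorname{sign}v\le-c|v|^p+C(1+|z|^p),\qquad v\ne0,\ z\in\R.
\end{equation}
Moreover, $\|f\|_{L^\infty}+\|f\|_{H^1}\le C(\|\tilde y\|+\|\Xi\|+\|Z\|)$. Test the equation with $|\tilde y|^{m-2}\tilde y$; this is justified by truncating the test function and approximating $y_0$. With $m'=m+p-1>m$, Young's inequality and Lemma~\ref{lem:Z} give
\[
\frac{\dd}{\dd t}\E\|\tilde y\|_{L^m}^m+c\,\E\|\tilde y\|_{L^{m'}}^{m'}\le C_R.
\]
By Jensen's inequality and comparison with an ordinary differential equation,
\[
\E\|\tilde y(t)\|_{L^m}^m\le C_R+C\min\{\|y_0\|_{L^m}^m,\,t^{-m/(p-1)}\}.
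\]
For $m=p+1$ we have $m'=2p$, and integrating over $[t,t+1]$ proves (1).

The $L^m$ bounds in (2) also follow. They bound all moments of $\|g(t)\|$ for $t\ge t_0$, where $t_0=1/2$ in general and $t_0=0$ for the regular data. Apply Duhamel's formula from time $t_0$, using $\|e^{-sA}\|_{H\to H^{3/2}}\le Cs^{-3/4}e^{-\alpha_1s/2}$. Together with Lemma~\ref{lem:Z}, this bounds all moments of $\|y(t)\|_{H^{3/2}}$ for the stated times. Finally, $H^{3/2}\subset W^{1,m_0}_0(\dom)$ for some $m_0>2$. Since $\f(0)=0$, \Pp{} and H\"older's inequality give $\|\f(y)\|_{H^1}\le C(1+\|y\|_{L^m}^r)\|y\|_{H^{3/2}}$ for large $m$.
\end{proof}

\section{Uniform geometric ergodicity}\label{sec:erg}

The noise condition enters through the following property of the limit equation, which is proved in Section~\ref{sec:memoryless}.

\begin{proposition}\label{prop:contract}
Under \Qp, there is $q\in(1,2]$ such that
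\[
\|S_tx-S_tx'\|_q\le Ce^{-ct}\|x-x'\|\qquad\text{for all }x,x'\in H,\ t\ge0.
\]
Consequently \eqref{eq:RD} has a unique invariant probability measure $\nu^0$, and the law of $S_tx$ converges to $\nu^0$ in $\W_q$.
\end{proposition}

Let $U,\tilde U$ be two solutions of \eqref{eq:main} driven by the same noise. Put $V=\int_0^1\f'(\tilde u+s(u-\tilde u))\,\dd s\le a$. By \eqref{eq:Daf},
\begin{equation}\label{eq:diff}
\frac{\dd}{\dd t}\|U-\tilde U\|_\Hc^2+2\kappa\|u-\tilde u\|_{H^1}^2+(1-\kappa)\frac\delta\eps\|\eta-\tilde\eta\|_{M^0}^2+2\int_\dom(a-V)(u-\tilde u)^2\le2a\|u-\tilde u\|^2.
\end{equation}
In particular, $e^{-at}\|U(t)-\tilde U(t)\|_\Hc$ is non-increasing.

\begin{lemma}\label{lem:local}
Under the hypotheses of Theorem~\ref{thm:erg}, there are $C,c>0$ such that for all $T\ge1$ and $R>0$,
\[
\limsup_{\eps\to0}\ \sup\frac{\E\|U(T)-\tilde U(T)\|_\Hc}{\|U_0-\tilde U_0\|_\Hc}\le Ce^{-cT}.
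\]
The supremum is over distinct $U_0,\tilde U_0$ satisfying \textup{(D0)}.
\end{lemma}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:erg}]
By Lemma~\ref{lem:mom}, $\E\|U(t)\|_\Hc\le e^{-(a+1)t}\|U_0\|_\Hc+L$ for small $\eps$, with $L>0$ a constant. Fix $T\ge3$ so that the bound in Lemma~\ref{lem:local} is less than $1/8$. Put $R=4Le^{(a+1)T}$, and choose $\eps_0$ so that the ratio in that lemma is at most $1/8$ for $\eps\le\eps_0$. Define
\[
W=2L+\|U\|_\Hc+\|\tilde U\|_\Hc,\qquad D=(W\|U-\tilde U\|_\Hc)^{1/2}.
\]
By Cauchy--Schwarz, $(\E D(T))^2\le\E W(T)\,\E\|U(T)-\tilde U(T)\|_\Hc$.

If $W(0)\le R$, then $\E W(T)\le2W(0)$, so $(\E D(T))^2\le\frac14D(0)^2$. If $W(0)>R$, then $\E W(T)\le2e^{-(a+1)T}W(0)$. In this case \eqref{eq:diff} gives $(\E D(T))^2\le2e^{-T}D(0)^2\le\frac14D(0)^2$.

By the Markov property, $\E D(kT)\le2^{-k}D(0)$. Since $\|U-\tilde U\|_\Hc\le D\le W$, the estimate follows, with \eqref{eq:diff} covering intermediate times. Invariant measures have finite first moments, so uniqueness follows too.
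\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Take $\eps_j\to0$ and data $U_0^j,\tilde U_0^j$ realizing the upper limit. If the segment between them is cut into equal pieces, the ratio for one piece is at least as large. We may therefore assume $\ell_j:=\|U_0^j-\tilde U_0^j\|_\Hc\to0$. Put $\theta^j=(u^j-\tilde u^j)/\ell_j$ and $\dom_T=(0,T)\times\dom$.

Along a subsequence, $u_0^j\rightharpoonup x$ and $\theta^j(0)\rightharpoonup\theta_0$ in $H$, with $\|\theta_0\|\le1$. By Lemma~\ref{lem:Z} and interpolation, we may also assume $Z^{\eps_j}\to Z$ in $L^{p+1}(\dom_T)$ almost surely. Fix a sample for which this holds.

\emph{Step 1: the solutions.} The function $v^j=u^j-Z^{\eps_j}$ solves $(v^j)'+A(\Kc v^j+h^j)=\f(v^j+Z^{\eps_j})$. By \eqref{eq:h}, $h^j$ is bounded in $L^2(0,T;H^1)$ and tends to zero in $L^1(0,T;H^1)$. Testing with $v^j$ and using \eqref{eq:pos} and \eqref{eq:sign}, we see that $v^j$ is bounded in $L^2(0,T;H^1)\cap L^{p+1}(\dom_T)$. Its derivative is bounded in $L^1(0,T;H^{-k})$ for large $k$. By the Aubin--Lions--Simon lemma \cite{Sim}, $(v^j)$ is precompact in $L^2(\dom_T)$.

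Since $K_{\eps_j}$ is an approximate identity, every limit point solves $v'+Av=\f(v+Z)$ with $v(0)=x$. By uniqueness, $u^j\to S_\cdot x$ in $L^2(\dom_T)$, and $u^j$ is bounded in $L^{p+1}(\dom_T)$. The same holds for $\tilde u^j$. Hence the potentials $V^j$ converge in measure to $V^0=\f'(S_\cdot x)$. They are bounded in $L^{(p+1)/r}(\dom_T)$, and $(p+1)/r>1$.

\emph{Step 2: the differences.} We have
\[
(\theta^j)'+A\big(\Kc\theta^j+(h^j-\tilde h^j)/\ell_j\big)=V^j\theta^j.
\]
By \eqref{eq:diff}, $\theta^j$ is bounded in $L^2(0,T;H^1)$ and $(a-V^j)^{1/2}\theta^j$ is bounded in $L^2(\dom_T)$. So $V^j\theta^j$ is bounded in $L^s(\dom_T)$ for some $s>1$. As in Step 1, $(\theta^j)$ is precompact in $L^2(\dom_T)$, and every limit point satisfies
\begin{equation}\label{eq:lin}
\theta'+A\theta=V^0\theta\in L^1(\dom_T),\qquad\theta(0)=\theta_0.
\end{equation}
This problem has at most one solution. Indeed, Kato's inequality shows that a difference of two solutions obeys $\|\theta(t)\|_{L^1}\le a\int_0^t\|\theta\|_{L^1}$. Thus $\theta^j\to\theta$ in $L^2(\dom_T)$.

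\emph{Step 3: conclusion.} The same argument without memory shows that $(S_\cdot(x+\ell\theta_0)-S_\cdot x)/\ell$ converges in $L^2(\dom_T)$ to the solution of \eqref{eq:lin} as $\ell\to0$. The norm of this quotient grows at most like $e^{at}$. Proposition~\ref{prop:contract} at time $T-1$ and Fatou's lemma therefore give $\E\|\theta\|_{L^2(T-1,T;H)}\le Ce^{-cT}$. On the other hand, \eqref{eq:diff} gives
\[
\frac{\|U^j(T)-\tilde U^j(T)\|_\Hc^2}{\ell_j^2}\le e^{2a}\int_{T-1}^T\frac{\|U^j-\tilde U^j\|_\Hc^2}{\ell_j^2}\,\dd t\le e^{2a}\|\theta^j\|_{L^2(T-1,T;H)}^2+Ce^{2aT}\eps_j.
\]
All these quantities have deterministic bounds, so dominated convergence finishes the proof.
\end{proof}

\section{Short memory limit as $\eps\to0$}\label{sec:limit}

\subsection{The auxiliary system}
Set $\gamma=\frac12\min\{\delta,\alpha_1\}$ and $\lambda=a+\gamma/2$, and choose $n\geq1$ with $\kappa\alpha_{n+1}\ge2\lambda$. Write
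\[
[v]_{j,t}^2=\int_0^te^{-\gamma(t-s)}\|v(s)\|_{H^j}^2\,\dd s.
\]
For $\tau\in\{0,1,\infty\}$, let $Z^\eps_\tau$ and $Z_\tau$ be the stochastic convolutions driven only by the noise after time $\tau$. They vanish up to time $\tau$ and satisfy Lemma~\ref{lem:Z}. The \emph{corrector} is $\chi=Z^\eps_\tau-Z_\tau$. Let $y$ solve \eqref{eq:y} with $\Xi=u-\chi$, where $u=u^\eps$; this choice is admissible by Lemmas~\ref{lem:mom} and~\ref{lem:Z}. Put
\[
\rho=u-y-\chi,\qquad\text{so that}\qquad f=\lambda P_n\rho.
\]
The function $\psi(x)=ax-\f(x)$ is non-decreasing. Define
\begin{gather*}
\Dc=\la\psi(u)-\psi(y+\chi),\rho\ra\ge0,\\
\Ec(t)=\E\Big[\|\rho(t)\|^2+[\rho]_{1,t}^2+\int_0^te^{-\gamma(t-s)}\Dc(s)\,\dd s\Big].
\end{gather*}
The next proposition is the main estimate of the paper. It does not use \Qp, and it is proved in Section~\ref{sec:aux}.

\begin{proposition}\label{prop:shadow}
In each of the following cases, $\Ec(t)\le C_R\,B(t)$ for all $t\ge0$.
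\begin{center}
\begin{tabular}{clccl}
\toprule
Case & Hypotheses & $y_0$ & $\tau$ & $B(t)$\\
\midrule
\textup{(a)} & \textup{(D0)} & $0$ & $\infty$ & $\eps+e^{-\gamma t}$\\
\textup{(b)} & \textup{(D1)} & $u_0$ & $\infty$ & $\eps$\\
\textup{(c)} & \textup{(D0)}, \Pp & $0$ & $0$ & $\eps^2+e^{-\gamma t}$\\
\textup{(d)} & \textup{(D1)}, \Pp & $u_0$ & $1$ & $\eps^2+\eps e^{-\gamma t}$\\
\textup{(e)} & \textup{(D2)}, \Pp & $u_0$ & $0$ & $\eps^2$\\
\bottomrule
\end{tabular}
\end{center}
\end{proposition}

\subsection{Short memory limit over a finite time-horizon}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Use case (b) or (e), in which $B$ is constant. Then $z:=u^\eps-u^0=\rho+\chi+\theta$, where $\theta=y-S_\cdot y_0$. By (P),
\begin{equation}\label{eq:theta}
\frac12\frac{\dd}{\dd t}\|\theta\|^2+\|\theta\|_{H^1}^2\le a\|\theta\|^2+\|f\|\|\theta\|.
\end{equation}
Since $\theta(0)=0$ and $\E\|f\|^2\le C_RB$, we obtain $\E\|\theta(t)\|^2+\E\int_0^t\|\theta\|_{H^1}^2\le C_Re^{2at}B$. With Lemma~\ref{lem:Z}, this gives the bound for $\E\|z(t)\|^2$.

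The difference $\zeta$ of the two histories is the history of $z$ started from zero. We have $|\la\zeta,z\ra_{M^0}|\le C\eps^{-1/2}\|\zeta\|_{M^0}\|z\|_{H^1}$, so \eqref{eq:Daf} yields
\[
\E\|\zeta(t)\|_{M^0}^2\le C\int_0^te^{-\delta(t-s)/(2\eps)}\E\|z(s)\|_{H^1}^2\,\dd s.
\]
The contributions of $\rho$ and $\theta$ are at most $C_Re^{2at}B$. That of $\chi$ is at most $C\eps^2$, by Lemma~\ref{lem:Z} with $j=1$.
\end{proof}

\subsection{Short memory limit over an infinite time-horizon}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $q$ be as in Proposition~\ref{prop:contract}. Let $S_{s,t}$ be the solution map of \eqref{eq:RD} from time $s$ to time $t$, and put $t_j=j\wedge t$. Then
\[
y(t)-S_ty_0=\sum_{j=1}^{\lceil t\rceil}\big[S_{t_j,t}\,y(t_j)-S_{t_j,t}\,S_{t_{j-1},t_j}y(t_{j-1})\big].
\]
The points $y(t_j)$ and $S_{t_{j-1},t_j}y(t_{j-1})$ are $\mathcal F_{t_j}$-measurable. By the argument for \eqref{eq:theta}, their distance is at most $e^a\int_{t_{j-1}}^{t_j}\|f\|\,\dd s$. Applying Proposition~\ref{prop:contract} conditionally on $\mathcal F_{t_j}$ and summing, we get
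\begin{equation}\label{eq:ySy}
\|y(t)-S_ty_0\|_q\le C\int_0^te^{-c(t-s)}\|f(s)\|_q\,\dd s\le C\int_0^te^{-c(t-s)}\Ec(s)^{1/2}\,\dd s.
\end{equation}
Now write $u^\eps-u^0=\rho+\chi+(y-S_ty_0)+(S_ty_0-S_tu_0)$. We conclude that
\[
\|u^\eps(t)-u^0(t)\|_q\le\Ec(t)^{1/2}+C\eps+C\int_0^te^{-c(t-s)}\Ec(s)^{1/2}\,\dd s+Ce^{-ct}\|y_0-u_0\|.
\]
The five cases of Proposition~\ref{prop:shadow} give the five assertions.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:inv} and of Corollary~\ref{cor:obs}]
Let $U_0$ be $\mathcal F_0$-measurable with law $\nu^\eps$. By Lemma~\ref{lem:mom}, the constant $C_R$ with $R=\|U_0\|_\Hc$ has moments bounded independently of $\eps$. Theorem~\ref{thm:global} under (D0) and Proposition~\ref{prop:contract} give $\|u^\eps(t)-S_t0\|_q\le C(\eps+e^{-ct})$. Without \Pp, the same holds with $\eps^{1/2}$ in place of $\eps$. Let $t\to\infty$.

The corollary follows from the exponential moments in Lemma~\ref{lem:mom}. Use the Cauchy--Schwarz inequality for part (1), and H\"older's inequality with exponent $q>1$ for part (2).
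\end{proof}

\subsection{Optimality}
For $x\in L^{p+1}(\dom)$ define
\[
b(x)=\la\f(x),e_1\ra-\alpha_1x_1,\qquad\Phi(x)=x_1\,b(x).
\]
Set $\sigma=\|Qe_1\|$ and $c_*=\alpha_1(1-\kappa)\int_0^\infty sK(s)\,\dd s>0$. Under \Qp{} we have $\la\phi_*,Qe_1\ra\ge1$, so $\sigma>0$. The first order effect of memory on the observable $\Phi$ is explicit.

\begin{lemma}\label{lem:Phi}
With $\vartheta=1/(4p+4)$,
\[
\int\Phi\,\dd\pi\nu^\eps-\int\Phi\,\dd\nu^0=-\tfrac12c_*\sigma^2\eps+O(\eps^{1+\vartheta}).
\]
\end{lemma}

\begin{proof}
It\^o's formula for the square of the first coordinate gives $\int\Phi\,\dd\nu^0=-\sigma^2/2$. Now let $U$ be stationary with law $\nu^\eps$. By Lemma~\ref{lem:mom}, $u_1$ has bounded moments of all orders and $b(u)$ is bounded in $L^{1+1/p}(\Omega)$. The process $X=u_1-\alpha_1(1-\kappa)G_\eps*u_1$ satisfies
\[
\dd X=(b(u)-\alpha_1h_1)\,\dd t+\la Qe_1,\dd w\ra.
\]
Apply It\^o's formula to $X^2$ and average over $[0,T]$. Since $\E X^2$ is bounded and $h$ decays,
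\begin{equation}\label{eq:avg}
\lim_{T\to\infty}\frac1T\int_0^T\E[X\,b(u)]\,\dd t=-\frac{\sigma^2}2.
\end{equation}

For $t\ge1$, \eqref{eq:main} and \eqref{eq:h} give $\E|u_1(t+s)-u_1(t)|\le C(s+s^{1/2})$. By stationarity this holds for all $t\ge0$. Interpolating with the moment of order $2p+1$, we find $\|u_1(t+s)-u_1(t)\|_{L^{p+1}(\Omega)}\le Cs^\vartheta$. Next,
\[
X(t)-(1-c_*\eps)u_1(t)=\alpha_1(1-\kappa)\Big[\int_0^tG_\eps(s)(u_1(t)-u_1(t-s))\,\dd s+u_1(t)\int_t^\infty G_\eps\Big].
\]
For large $t$, the right-hand side is therefore $O(\eps^{1+\vartheta})$ in $L^{p+1}(\Omega)$. By H\"older's inequality, \eqref{eq:avg} becomes $(1-c_*\eps)\int\Phi\,\dd\pi\nu^\eps=-\sigma^2/2+O(\eps^{1+\vartheta})$. The integral is bounded, so the claim follows.
\end{proof}

The function $\Phi$ is not Lipschitz on $H$, so we truncate it. Let $\Pi_Mx=(x\wedge M)\vee(-M)$, and put $\hat u=y+\chi+\Pi_1\rho$. Then $|u-\hat u|\le\rho^2$. Also, $\hat u$ lies between $y+\chi$ and $u$, and $\hat u=u$ where $|\rho|\le1$. Since $\psi$ is monotone,
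\begin{equation}\label{eq:hat}
\|u-\hat u\|_{L^1}+\|\f(u)-\f(\hat u)\|_{L^1}\le C(\Dc+\|\rho\|^2).
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:inv}]
Let $U$ be stationary with law $\nu^\eps$, and use case (c) of Proposition~\ref{prop:shadow}. Let $\bar u$ be a stationary solution of \eqref{eq:RD} driven by the same noise. By that proposition, \eqref{eq:ySy} and Proposition~\ref{prop:contract}, there are arbitrarily large times at which
\begin{equation}\label{eq:good}
\E[\Dc+\|\rho\|_{H^1}^2]\le C\eps^2,\qquad\|\hat u-\bar u\|_q\le C\eps.
\end{equation}
Fix such a time $t\ge1$. By Lemmas~\ref{lem:Z} and~\ref{lem:y}, $\E[\|\hat u\|_{L^m}^m+\|\bar u\|_{L^m}^m]\le C$ for every $m$.

For $M\ge1$, put
\[
b_M(x)=\la\f(\Pi_Mx),e_1\ra-\alpha_1\Pi_M(x_1),\qquad\Phi_M(x)=\Pi_M(x_1)\,b_M(x),\qquad\Psi_M=\Phi-\Phi_M.
\]
The function $\Phi_M$ is Lipschitz on $L^1(\dom)$, with some constant $L_M$. Hence
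\begin{equation}\label{eq:l1}
|\E\Phi_M(u)-\E\Phi_M(\bar u)|\le CL_M\W_1(\pi\nu^\eps,\nu^0).
\end{equation}

To compare $u$ with $\hat u$, let $J=|u_1-\hat u_1|+|b(u)-b(\hat u)|$. By \eqref{eq:hat} and \eqref{eq:good}, $\E J\le C\eps^2$. Moreover $\E J^{1+1/p}\le C$. Interpolation gives $\|J\|_{L^s(\Omega)}\le C\eps^{3/2}$ for some $s>1$. Since $|\Phi(u)-\Phi(\hat u)|\le(|u_1|+|b(\hat u)|)J$, we obtain
\begin{equation}\label{eq:l2}
\E|\Psi_M(u)-\Psi_M(\hat u)|\le C\eps^{3/2}+CL_M\eps^2.
\end{equation}

To compare $\hat u$ with $\bar u$, write
\[
\Psi_M(x)=(x_1-\Pi_M(x_1))\,b(x)+\Pi_M(x_1)\,(b-b_M)(x).
\]
The scalar functions $\mathrm{id}-\Pi_M$ and $\f-\f\circ\Pi_M$ vanish on $[-M,M]$. By (P) and \Pp, they and their derivatives are bounded by $M^{-1}$ times a fixed polynomial. So for some $m$ independent of $M$,
\[
|\Psi_M(x)-\Psi_M(x')|\le CM^{-1}(1+\|x\|_{L^m}+\|x'\|_{L^m})^m\|x-x'\|.
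\]
Because $q>1$, H\"older's inequality and \eqref{eq:good} give $\E|\Psi_M(\hat u)-\Psi_M(\bar u)|\le C\eps/M$. Combining this with \eqref{eq:l1}, \eqref{eq:l2} and Lemma~\ref{lem:Phi},
\[
\tfrac12c_*\sigma^2\eps\le CL_M\W_1(\pi\nu^\eps,\nu^0)+C\eps/M+C(1+L_M)\eps^{1+\vartheta}.
\]
Choose $M$ large and then $\eps$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(1) Here $\|\eta_0\|_{M^1}^2=\alpha_1^2K(0)$ and $h=(1-\kappa)\eps^{1/2}K_\eps e_1$. Case (b) of Proposition~\ref{prop:shadow}, Lemma~\ref{lem:y} with $y_0=0$, and \eqref{eq:hat} give $\E\int_0^\eps\|\f(u^\eps)\|_{L^1}\,\dd s\le C\eps$. Apart from $h$, the remaining drift terms in the first coordinates of \eqref{eq:main} and \eqref{eq:RD} have bounded expectations. Hence
\[
\E\la u^\eps(\eps)-u^0(\eps),e_1\ra=-\alpha_1(1-\kappa)\eps^{1/2}\int_0^1K+O(\eps).
\]

(2) Here $\alpha_k=k^2$. Let $Qe_k=\sigma_ke_k$, where $\sigma_k=(k\log2k)^{-1}$ if $k$ is a power of two and $\sigma_k=k^{-2}$ otherwise. Then (Q) and \Qp{} hold. By Plancherel's theorem,
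\[
\int_0^\infty s_\eps(s,\alpha)^2\,\dd s=\frac{I(\eps\alpha)}\alpha,\qquad I(\ell)=\frac1{2\pi}\int_\R\frac{\dd\omega}{|i\omega+\Gamma(\ell\omega)|^2}.
\]
By dominated convergence, $I(\ell)\to1/(2\kappa)$ as $\ell\to\infty$. Fix $\ell$ with $I(\ell)>1/2$, and take $\eps=\ell k^{-2}$ with $k$ a large power of two.

In the stationary setting of the preceding proof,
\[
u(t)=Z^\eps(t)+\int_0^te^{-(t-s)A}g(s)\,\dd s+\rho(t).
\]
At the times \eqref{eq:good}, the $k$th coordinates of the last two terms have first absolute moments $O(k^{-3})$, by Lemma~\ref{lem:y} and \eqref{eq:good}. Let $F(x)=|x_k|^{1/2}$, and let $c_0$ be the absolute moment of order $1/2$ of a standard Gaussian. Letting $t\to\infty$ along these times,
\[
\int F\,\dd\pi\nu^\eps=c_0(\sigma_k/k)^{1/2}I(\ell)^{1/4}+O(k^{-3/2}).
\]
The same argument for $S_t0$ gives this formula for $\nu^0$, with $1/2$ in place of $I(\ell)$. Finally, $|F(x)-F(x')|\le\|x-x'\|^{1/2}\le C_{N,\beta}\,d_{N,\beta}(x,x')$, and $\sigma_k/k$ is comparable to $\eps/|\log\eps|$.
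\end{proof}

\section{Estimates for the memoryless system}\label{sec:memoryless}

\begin{proof}[Proof of Proposition~\ref{prop:contract}]
\emph{Step 1: comparison.} Let $\theta=u-\tilde u$ satisfy $\theta'+A\theta=\f(u)-\f(\tilde u)-\Theta$ on a time interval. Suppose that $\bar\theta\ge0$ satisfies $\bar\theta'+A\bar\theta\ge a\bar\theta-\Theta$, and that $\theta\le\bar\theta$ initially. Then $\theta\le\bar\theta$ throughout. Indeed, $\f(u)-\f(\tilde u)\le a\theta$ wherever $\theta>\bar\theta$, so it suffices to test with $(\theta-\bar\theta)^+$ and apply Gronwall's inequality. In particular,
\begin{equation}\label{eq:comp}
S_tx-S_tx'\le e^{at}e^{-tA}(x-x')^+,
\end{equation}
first for bounded data and then for all data by density. Thus $S_t$ preserves order, and $\|S_tx-S_tx'\|\le e^{at}\|x-x'\|$. The Markov semigroup $\Pc_t$ of \eqref{eq:RD} maps increasing functions to increasing functions.

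\emph{Step 2: shifting the noise.} Let $\ell=\|x-x'\|$. The operator $e^{-A}$ maps $H$ boundedly into the $C^1(\overline\dom)$ functions vanishing on $\partial\dom$. By Hopf's lemma for $e_1$ and \eqref{eq:comp}, there is a deterministic $C_0$ with $S_1x-S_1x'\le C_0\ell e_1$.

Let $\tilde u$ solve \eqref{eq:RD} from $x'$, with $\dd w$ replaced by $\dd w+(1+a)C_0\ell\mathbf 1_{[1,2]}\phi_*\,\dd t$. Apply Step 1 on $[1,2]$, with
\[
\theta=S_tx-\tilde u,\qquad\Theta=(1+a)C_0\ell\,Q\phi_*,\qquad\bar\theta=C_0\ell(2-t)e_1.
\]
This is allowed because \Qp{} gives $\bar\theta'+A\bar\theta-a\bar\theta\ge-(1+a)C_0\ell e_1\ge-\Theta$. We obtain $S_2x\le\tilde u(2)$.

The shift is deterministic, with Cameron--Martin norm $C_1\ell$, where $C_1=(1+a)C_0\|\phi_*\|$. The total variation distance between the two noises is therefore $\varpi(\ell)=\P(|\mathcal N|\le C_1\ell/2)$, with $\mathcal N$ a standard Gaussian. Write $\osc F=\sup F-\inf F$. For every bounded measurable increasing $F$ on $H$,
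\begin{equation}\label{eq:osc}
\Pc_2F(x)-\Pc_2F(x')\le\E F(\tilde u(2))-\E F(S_2x')\le\varpi(\|x-x'\|)\osc F.
\end{equation}
Note that $\varpi$ is increasing, $\varpi(\ell)<1$ and $\varpi(\ell)\le C_1\ell$.

\emph{Step 3: contraction.} By \eqref{eq:down}, there is $R_0$ such that $\P(\|S_1x-S_1x'\|\le R_0)\ge1/2$ for all $x,x'$. Hence \eqref{eq:osc} and the Markov property give
\[
\osc\Pc_3F\le\tfrac12(1+\varpi(R_0))\osc F.
\]
Take $F_0(x)=\int_\dom x$. By \eqref{eq:down}, $\Pc_1F_0$ is bounded, and it is increasing. Iteration gives $\osc\Pc_tF_0\le Ce^{-ct}$ for $t\ge1$. Applying \eqref{eq:osc} once more, we see that $\Pc_tF_0$ is Lipschitz on $H$ with constant $Ce^{-ct}$ for $t\ge3$. By order preservation,
\[
\E\|S_tx-S_tx'\|_{L^1}\le\Pc_tF_0(x\vee x')-\Pc_tF_0(x\wedge x')\le Ce^{-ct}\|x-x'\|.
\]
Use \eqref{eq:comp} for one further unit of time, together with the boundedness of $e^{-A}:L^1\to H$. This gives $\E\|S_tx-S_tx'\|\le Ce^{-ct}\|x-x'\|$. Times $t\le4$ are covered by Step 1.

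Finally, let $q=1+\min\{1,c/(2a)\}$. The pathwise bound of Step 1 yields
\[
\E\|S_tx-S_tx'\|^q\le Ce^{(q-1)at-ct}\|x-x'\|^q\le Ce^{-ct/2}\|x-x'\|^q.
\]
With the moment bounds, this shows that the laws of $S_tx$ are Cauchy in $\W_q$. Their limit does not depend on $x$ and is the unique invariant probability measure.
\end{proof}

\section{Estimates on the auxiliary system}\label{sec:aux}

We first bound the effect of $\Rc$ on solutions of the heat equation. Write
\[
\Ic g(t)=\int_0^te^{-(t-s)A}g(s)\,\dd s,\qquad Y(t)=\int_0^{t\wedge\tau}e^{-(t-s)A}Q\,\dd w(s).
\]

\begin{lemma}\label{lem:cons}
For $j=0,1$ and $t\ge0$,
\begin{align}
[\Rc\Ic g]_{1,t}^2&\le C\eps^{1+j}[g]_{j,t}^2,\label{eq:c1}\\
[\Rc e^{-\cdot A}x]_{1,t}^2&\le C\eps e^{-\gamma t}\|x\|_{H^1}^2,\label{eq:c2}\\
[\Rc e^{-\cdot A}x-G_\eps x]_{1,t}^2&\le C\eps^2e^{-\gamma t}\|x\|_{H^2}^2,\label{eq:c3}\\
\E[\Rc Y]_{1,t}^2&\le C\eps\int_0^{t\wedge\tau}e^{-\gamma(t-s)}\,\dd s.\label{eq:c4}
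\end{align}
\end{lemma}

\begin{proof}
Let $z=-\gamma/2+i\omega$ and $\alpha\ge\alpha_1$. Then $|1-\hat K(\eps z)|\le C\min\{1,\eps|z|\}$ and $|z+\alpha|\ge c(|z|+\alpha)$. The symbol $m_\alpha(z)=(1-\hat K(\eps z))/(z+\alpha)$ therefore satisfies
\[
\alpha|m_\alpha(z)|^2\le C\min\{\eps,\eps^2\alpha\},\qquad\int_\R|m_\alpha(z)|^2\,\dd\omega\le C\int_\R\min\{\eps^2,\omega^{-2}\}\,\dd\omega\le C\eps.
\]
Apply Plancherel's theorem on this line to each coordinate. The first bound gives \eqref{eq:c1}, since by causality we may set $g=0$ after time $t$. The second gives \eqref{eq:c2}.

For \eqref{eq:c3}, note that $\Rc e^{-\cdot A}x-G_\eps x=-G_\eps*Ae^{-\cdot A}x$. Now use Young's convolution inequality with
\[
\int_0^\infty e^{\gamma s/2}G_\eps(s)\,\dd s\le C\eps,\qquad\int_0^\infty e^{\gamma s}\|Ae^{-sA}x\|_{H^1}^2\,\dd s\le\|x\|_{H^2}^2.
\]

Finally, the stochastic Fubini theorem gives $\Rc Y(s)=\int_0^{s\wedge\tau}(\Rc e^{-\cdot A})(s-s')Q\,\dd w(s')$. It\^o's isometry and \eqref{eq:c2}, applied to each $Qe_k$, prove \eqref{eq:c4}.
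\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shadow}]
\emph{Step 1: the energy estimate.} Put
\[
v=y-Z_\tau=e^{-\cdot A}y_0+Y+\Ic g,\qquad\text{so that}\qquad\rho=u-Z^\eps_\tau-v.
\]
We have
\[
\dd Z^\eps_\tau=-A\Kc Z^\eps_\tau\,\dd t+\mathbf 1_{\{t>\tau\}}Q\,\dd w,\qquad\dd v=(-Av+g)\,\dd t+\mathbf 1_{\{t\le\tau\}}Q\,\dd w.
\]
Subtracting these from \eqref{eq:main}, the noise cancels and
\begin{gather*}
\rho'+A\Kc\rho+\lambda P_n\rho=\f(u)-\f(y+\chi)+F,\\
F=\big[\f(y+\chi)-\f(y)\big]+(1-\kappa)A\Rc v-Ah.
\end{gather*}
By the choice of $n$, $\frac\kappa2\|\rho\|_{H^1}^2+\lambda\|P_n\rho\|^2\ge(a+\frac\gamma2)\|\rho\|^2$. Testing with $\rho$ therefore gives
\[
\frac12\frac{\dd}{\dd t}\|\rho\|^2+\frac\gamma2\|\rho\|^2+\frac\kappa2\|\rho\|_{H^1}^2+\Dc+(1-\kappa)\la K_\eps*\rho,\rho\ra_{H^1}\le\la F,\rho\ra.
\]
Multiply by $e^{\gamma t}$, integrate, and discard the memory term by \eqref{eq:pos}. Given a splitting $F=F_1+F_2$, absorb $\la F_1,\rho\ra$ into the $H^1$ term. Bound the integral of $e^{\gamma s}\la F_2,\rho\ra$ by $\sup_{s\le t}(e^{\gamma s/2}\|\rho(s)\|)\int_0^te^{\gamma s/2}\|F_2\|\,\dd s$, and absorb this supremum as well. For deterministic $F_2$ the result is
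\begin{equation}\label{eq:energy}
\Ec(t)\le Ce^{-\gamma t}\Big[\|u_0-y_0\|^2+\Big(\int_0^\infty e^{\gamma s/2}\|F_2\|\,\dd s\Big)^2\Big]+C\,\E[F_1]_{-1,t}^2.
\end{equation}

\emph{Step 2: the nonlinear defect.} We place $\f(y+\chi)-\f(y)$ in $F_1$. It vanishes for $t\le\tau$, and hence identically in cases (a) and (b). In the other cases, \Pp, H\"older's inequality and the embedding $H^1\subset L^{2+4/d}$ give
\[
\|\f(y+\chi)-\f(y)\|_{H^{-1}}\le C\big\|(1+|y|+|\chi|)^r\big\|_{L^{d+2}}\|\chi\|.
\]
Lemma~\ref{lem:y}(2) applies for all $t\ge\tau$ in cases (c), (d) and (e). With Lemma~\ref{lem:Z} and Cauchy--Schwarz, this term contributes at most $C_R\eps^2$ to \eqref{eq:energy}.

\emph{Step 3: the forcing.} We place $(1-\kappa)A\Rc(Y+\Ic g)$ in $F_1$, and split $g$ at time $\tau$. By \eqref{eq:c1} and \eqref{eq:c4}, its contribution is at most
\[
C\eps\int_0^{t\wedge\tau}e^{-\gamma(t-s)}(1+\E\|g\|^2)\,\dd s+C\eps^2\int_{t\wedge\tau}^te^{-\gamma(t-s)}\E\|g\|_{H^1}^2\,\dd s.
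\]
By Lemma~\ref{lem:y}, this is bounded by $C_R\eps$ if $\tau=\infty$, by $C_R(\eps e^{-\gamma t}+\eps^2)$ if $\tau=1$, and by $C_R\eps^2$ if $\tau=0$.

\emph{Step 4: the initial data.} It remains to treat $u_0-y_0$ and the terms $(1-\kappa)A\Rc e^{-\cdot A}y_0-Ah$.

In cases (a) and (c), $y_0=0$, and we place $-Ah$ in $F_1$. By \eqref{eq:h}, the contribution is at most $Ce^{-\gamma t}\|U_0\|_\Hc^2$.

In cases (b) and (d), $y_0=u_0$. We take $F_2=-Ah$ and place the other term in $F_1$. By \eqref{eq:h} and \eqref{eq:c2}, the contribution is at most $C\eps e^{-\gamma t}(\|\eta_0\|_{M^1}^2+\|u_0\|_{H^1}^2)$.

In case (e), $y_0=u_0$ and we take $F_2=(1-\kappa)G_\eps Au_0-Ah$. By \eqref{eq:h} and \eqref{eq:c3}, the contribution is at most $Ce^{-\gamma t}(\eps\|\eta_0\|_{M^1}^2+\eps^2\|u_0\|_{H^2}^2)\le CR^2\eps^2$.

Adding the contributions of Steps 2--4 gives $\Ec(t)\le C_RB(t)$ in each case.
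\end{proof}

\end{document}
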